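\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vspace{.4cm}\noindent\textbf{#1:}}

\begin{document}

\title{Geometric selection among needles and polygons growing from a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the planar problem of geometric selection, which goes back to Kolmogorov (1949). Needles grow in random directions from Poisson seeds on a line, each stopping when it meets another. Only bounds and a mean--field approximation have been available for the number which reach a given height. Adapting the stopping sets and dead zones devised for the half--Gilbert tessellation, we show that a needle's final height is determined by a sequence of records. For any symmetric density of directions, the survival probability then solves a linear Volterra equation with explicit kernel. We find the large--height scaling function in terms of parabolic cylinder functions, together with its tail and the amplitude in Kolmogorov's $h^{-1/2}$ law. The same amplitude is proved to govern van der Drift's model of a film grown from regular polygons. Finally, for seeds on a half--line, we evaluate a constant which simulations had placed near $\tfrac13$, and show that it is larger.
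\end{abstract}

\maketitle

\section{Introduction}

Let \emph{seeds} be scattered along the horizontal axis as a Poisson process of intensity $\lambda$. At time $0$ each seed sends a \emph{needle} into the upper half--plane, at unit speed and at an angle $\theta$ to the vertical. The \emph{slopes} $w=\tan\theta$ are independent with density $f$, so the needle from $x$ has abscissa $x+wy$ at height $y$. A needle stops for good when its tip meets another needle. Of two needles heading for the same point, the one with smaller $|w|$ arrives first. The survivors therefore become scarcer, and more nearly vertical, as the height increases. This is Gilbert's growth rule \cite{gil} with the seeds confined to a line, and the effect is known as \emph{geometric selection}.

Write $H$ for the final height of a typical needle. Then $n(h)=\lambda\Pr\{H>h\}$ is the number of needles per unit length which pass height $h$. For asymptotic statements about $n$ we assume that $f$ is continuous and positive at $0$, and put $\beta=2\lambda f(0)$.

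Kolmogorov \cite{kol} predicted that $n(h)$ decays like $h^{-1/2}$. According to \cite{knt} he intended to return to the amplitude, but no sequel appeared. The strongest results known to us are those of Krapivsky, Nazarov and Tamm \cite{knt}. They solved the case where all needles lean the same way, and reported that they could not solve the symmetric case. For that case they gave bounds, most easily stated in the \emph{limit model}, where the pairs $(x,w)$ form a Poisson process of intensity $\tfrac12$ in the plane. Let $S(v)$ be the probability that an added needle of slope $v\ge0$ passes height $1$ in this model, and let $C=\int_0^\infty S(v)\,dv$. Their bounds are
\[
e^{-v^2}\le S(v)\le e^{-v^2/2},\qquad\text{so that}\qquad 0.886<C<1.254 .
\]
Their mean--field equation gives $S(v)\approx\operatorname{sech}^2v$ and $C\approx1$. They left open the function $S$, the coefficient in its Gaussian tail and the value of $C$.

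In van der Drift's model of polycrystalline films \cite{vdd}, the needles are replaced by randomly rotated polygons which fill the space between them. Thijssen, Knops and Dammers \cite{tkd} obtained the exponent $\tfrac12$ for its planar version by a physical argument and by simulation. We know of no proof for that model, nor of an exact amplitude.

The obstacle is that a needle which threatens to block another may itself be blocked first, and so on. Burridge, Cowan and Ma \cite{bcm} overcame the same obstacle in the half--Gilbert tessellation. They explored the seeds with a sequence of stopping sets, in the sense of Zuyev \cite{zuy}, and after each seed discarded a \emph{dead zone} which could no longer affect the outcome. Their idea is the basis of this paper.

In Section \ref{dead} we find the dead zones for needles. Place a \emph{test needle} of slope $v>0$ at the origin, and call the seeds with $x>0$ and $|w|<v$ its \emph{rivals}. A rival is a \emph{record} if no rival to its left has smaller $|w|$. We prove that, for every $f$, the test needle has final height
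\begin{equation}\label{rule}
H=\min\Big\{\frac{x}{v-w}:\ (x,w)\text{ is a record}\Big\}.
\end{equation}
For symmetric $f$ this leads to an exact equation, (\ref{volt}) below, for the survival probability at every height.

Section \ref{scal} solves the limit model. We show that $S(v)=e^{-v^2/2}\,T(v)$, where for $t>0$
\begin{equation}\label{lap}
\int_0^\infty e^{-tv}T(v)\,dv=\frac1{D_{1/2}(t)}\int_0^\infty e^{-ty/2-y^2/4}\,D_{1/2}(t+y)\,G(y)\,dy .
\end{equation}
Here $D_\nu$ is the parabolic cylinder function and $G(y)={}_2F_2(\tfrac14,\tfrac34;\tfrac12,\tfrac32;-y^2)$. If $-\gamma\approx-0.765$ is the real zero of $D_{1/2}$, then there are positive constants $c_1,c_2$ with
\begin{equation}\label{tail}
c_1e^{-v^2/2-\gamma v}\le S(v)\le c_2e^{-v^2/2-\gamma v},\qquad v\ge0 .
\end{equation}
We also obtain $C$ as an explicit, geometrically convergent series (\ref{Cser}). Numerically $C\approx0.937$. The Appendix proves $0.925<C<0.996$, so the mean--field value is wrong.

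Section \ref{amp} establishes Kolmogorov's law with its amplitude:
\begin{equation}\label{main}
n(h)\sim C\sqrt{\beta/h}\qquad(h\to\infty).
\end{equation}
Moreover, among the survivors, the law of $w\sqrt{\beta h}$ converges in total variation to the density $S(|\cdot|)/2C$. No symmetry of $f$ is needed. Both statements also hold for the grains of van der Drift's model with regular $k$--gons, $k\ge3$, where $\beta=\lambda k/\pi$. Thus $n(h)$ is asymptotically about $0.748\sqrt{\lambda/h}$ for isotropic needles and $1.06\sqrt{\lambda/h}$ for squares. Section \ref{half} answers a question from \cite{knt} about seeds on a half--line.

\section{Stopping sets and dead zones for needles}\label{dead}

We first note that the model is well defined. Fix $a,y>0$. The seeds with $|w|\le a$ leave gaps longer than $2ay$ arbitrarily far out in both directions, and lines from opposite sides of such a gap do not meet below height $y$. These seeds are unaffected by the others. They therefore fall into finite groups, within which the needles' fates up to height $y$ are decided in order of increasing $|w|$. Almost surely no two values of $|w|$ coincide and no three lines are concurrent. All this applies equally to the limit model.

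\head{Barriers} Start at a seed of slope $w$ and follow its needle upward. If it stops, switch to the needle which stopped it, and continue in this way. The absolute slope decreases at each switch, so there are finitely many switches below any height. The resulting path, the seed's \emph{barrier}, rises to infinity, is covered by needles, and has absolute slope at most $|w|$ throughout. A needle of larger absolute slope stops, at the latest, where its line first meets the barrier. This construction underlies the upper bound in \cite{knt}.

\head{The record rule} We now prove (\ref{rule}), starting with the inequality $H\le x/(v-w)$ for each record $(x,w)$.

If $w>0$, the record's barrier starts to the right of the test line and stays on or to the left of the line $x+wy$. The test line therefore meets it by height $x/(v-w)$.

If $w<0$, the record can be stopped only by a needle with $|w'|<|w|$. Then $w'>w$, so that needle is rooted to the left of $x$. By the definition of a record it is not rooted in $(0,x)$. Its root is thus negative, and since $w'<v$ its whole line lies strictly to the left of the test line. So the record is still growing when it reaches the test line, at height $x/(v-w)$.

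Conversely, suppose that the test needle is stopped by the needle from $(x,w)$. This seed is a rival, and $H=x/(v-w)$. If it were not a record, there would be a seed in $(0,x)$ of smaller absolute slope. The barrier of that seed starts between two needles which meet at height $H$, so it meets one of them at height $H$ or below. A meeting below $H$ would have stopped that needle too early, and a meeting at $H$ would give three concurrent lines. Hence $(x,w)$ is a record, and (\ref{rule}) follows.

In the language of \cite{bcm}, we sweep to the right until a rival $(x,w)$ is found, discard the dead zone $\{x'>x,\ |w'|>|w|\}$, and resume the sweep in what remains. The seeds which halt the sweep are the records.

Fix $h>0$ and call a record \emph{safe} if $x+wh>vh$. By (\ref{rule}), $H>h$ exactly when all records are safe. If the triangle $\{x>0,\ x+|w|h\le vh\}$ contains a seed, then it contains a record, which is unsafe whichever way it leans. So survival to height $h$ requires this triangle to be empty.

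\head{An equation for the survival probability} Let $f$ be symmetric. Give each seed the \emph{level} $u=\lambda\int_{-|w|}^{|w|}f$, and write $|w|=a(u)$. For isotropic needles, $a(u)=\tan(\pi u/2\lambda)$. The pairs $(x,u)$ form a Poisson process of unit intensity, and the seeds lean left or right according to independent fair coins. Let $\sigma(U)=\Pr\{H>h\}$ for a test needle of slope $v=a(U)$.

The number of records in a random permutation of $n$ objects has generating function $(z)_n/n!$, where $(z)_n=z(z+1)\cdots(z+n-1)$. So, in a rectangle of area $m$, all records lean right with probability
\[
e^{-m}\sum_{n\ge0}\frac{m^n}{n!}\frac{(\frac12)_n}{n!}=e^{-m}M(\tfrac12,1,m)=M(\tfrac12,1,-m),
\]
where $M$ is Kummer's function. A seed at $(x,u)$ is a record when $(0,x)\times(0,u)$ is empty, and the earlier records are then those of $(0,x)\times(u,U)$. The probability that it is a record, preceded only by right--leaning records, is therefore
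\begin{equation}\label{green}
g_U(x,u)=e^{-xu}M\big(\tfrac12,1,-x(U-u)\big).
\end{equation}

Let $B$ be the event that all left--leaning records are safe. A left--leaning record is safe when $x>h(a(U)+a(u))$. Along the records $x$ increases and $u$ decreases, so $B$ fails exactly when the first left--leaning record is unsafe. Mecke's formula \cite[Theorem 4.1]{lp} gives
\[
1-\Pr(B)=\frac12\int_0^U\!\!\int_0^{h(a(U)+a(u))}g_U(x,u)\,dx\,du .
\]

On $B\cap\{H\le h\}$ there is a last unsafe record $(x,u)$. Put $\xi=h(a(U)-a(u))$. A seed $(x,u)$ plays this role if and only if the following three conditions hold.
\begin{itemize}
\item It is a right--leaning record with $x\le\xi$, and all earlier records lean right. (An earlier left--leaning record would be unsafe.)
\item There is no seed in $(x,\xi]\times(0,u)$. (The first such seed would be an unsafe record.)
\item Every record $(x',w')$ beyond $\xi$ satisfies $(x'-\xi)+w'h>a(u)h$.
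\end{itemize}
The third condition says that a test needle of level $u$, rooted at $\xi$, would pass height $h$. The three conditions concern disjoint regions, so
\[
\Pr(B)-\sigma(U)=\frac12\int_0^U\!\!\int_0^\xi g_U(x,u)\,e^{-(\xi-x)u}\,dx\ \sigma(u)\,du .
\]
Termwise integration gives $\int_0^\xi M(\frac12,1,-xd)\,dx=\xi M(\frac12,2,-\xi d)$, and we arrive at
\begin{multline}\label{volt}
\sigma(U)+\frac12\int_0^U\xi e^{-\xi u}M\big(\tfrac12,2,-\xi(U-u)\big)\,\sigma(u)\,du\\
=1-\frac12\int_0^U\!\!\int_0^{h(a(U)+a(u))}g_U(x,u)\,dx\,du .
\end{multline}
This is a Volterra equation of the second kind with locally bounded kernel. Its Neumann series converges and is its only bounded solution. A needle of slope $v$ is growing at time $t$ exactly when $H>t/\sqrt{1+v^2}$, so (\ref{volt}) also yields the time--dependent distribution sought in \cite{knt}.

\medskip
{\sc Remark 1:} \emph{Without symmetry, (\ref{rule}) still gives an explicit series. With $u(w)=\lambda\int_{-|w|}^{|w|}f$,
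\[
\Pr\{H\le h\}=\sum_{n\ge1}\int\prod_{i=1}^n\lambda f(w_i)\,e^{-(x_i-x_{i-1})u(w_{i-1})}\,dx_i\,dw_i .
\]
The integral is over $0=x_0<\dots<x_n$ and $v=w_0>|w_1|>\dots>|w_n|$, with the first $n-1$ points safe and the last unsafe.}

\medskip
{\sc Remark 2:} \emph{For symmetric $f$, the upper bound of \cite{knt} has the correct exponential rate. Let $\Lambda=\{0<x\le h(a(U)-a(u))\}$. Delete the seeds in $\Lambda$, and let $R$ count the resulting records with $x\le h(a(U)+a(u))$. Then $\sigma(U)=e^{-|\Lambda|}\,\mathbb E(2^{-R})$, which lies between $e^{-|\Lambda|}2^{-\mathbb E(R)}$ and $e^{-|\Lambda|}$. After dividing $x$ by $h$, we have $\mathbb E(R)=h\iint e^{-h\alpha(x,u)}dx\,du$ over a fixed bounded region. Here $\alpha$ is the area of $(0,x)\times(0,u)$ outside the rescaled $\Lambda$, and is positive almost everywhere. So $\mathbb E(R)=o(h)$, and $\log\sigma(U)\sim-h\int_0^U(a(U)-a(u))\,du$. For densities proportional to $|w|^\mu$, this identifies the unknown tail constant of \cite{knt} with their lower estimate $B_1$.}

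\section{The scaling function}\label{scal}

We now work in the limit model with $h=1$, so that $u=|w|$. The test needle survives if and only if the triangle $x+u\le v$ is empty and every record with $x\le v+u$ leans right. For $v,y\ge0$, define the \emph{live zone}
\[
Z(v,y)=\{(x,u):\ x>0,\ \max(v-x,0)<u<v+y\}.
\]
Let $\Phi(v,y)$ be the probability that, among the seeds of $Z(v,y)$ alone, every record with $x\le v+u$ leans right. The triangle has area $v^2/2$, so
\[
S(v)=e^{-v^2/2}\,T(v),\qquad T(v):=\Phi(v,0).
\]

\head{The boundary value} The event defining $\Phi(0,y)$ fails exactly when the first left--leaning record has $x\le u$. By (\ref{green}),
\[
1-\Phi(0,y)=\frac12\int_0^y\!\!\int_0^u e^{-xu}M\big(\tfrac12,1,-x(y-u)\big)\,dx\,du .
\]
Expand both factors and evaluate the beta integrals. The coefficient of $y^{2n}$ on the right is
\[
\frac{(-1)^{n-1}(n-1)!}{2\,(2n)!}\sum_{i+j=n-1}\frac{(\frac12)_i}{i!}\frac{(n+1)_j}{j!}
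=\frac{(-1)^{n-1}(n+\frac32)_{n-1}}{2\,(2n)!},
\]
by Vandermonde's identity. Since $\frac12(n+\frac32)_{n-1}=(\frac12)_{2n}/(\frac32)_n$, we obtain
\begin{equation}\label{G}
\Phi(0,y)=\sum_{n\ge0}\frac{(-1)^n(\frac12)_{2n}}{(\frac32)_n\,(2n)!}\,y^{2n}={}_2F_2(\tfrac14,\tfrac34;\tfrac12,\tfrac32;-y^2)=G(y).
\end{equation}
This probability is positive, because the triangle $x\le u<y$ may be empty. The standard expansion of ${}_2F_2$ at large negative argument \cite[\S16.11]{dlmf} gives $G(y)\sim\Gamma(\frac34)(\pi y)^{-1/2}$.

\head{Trapezoidal stopping sets} Sweep $Z(v,y)$ from the left. At abscissa $s\le v$ its cross--section has length $y+s$, and the trapezium already swept has area $ys+s^2/2$.

If no seed is found by $s=v$, the remainder is a translate of $Z(0,y+v)$. Otherwise the first seed lies at $(s,\,v-s+z)$ for some $0<z<y+s$. It must lean right, and removing its dead zone leaves a translate of $Z(v-s,z)$. In either case the condition $x\le v+u$ becomes the corresponding condition for the new zone. Hence
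\begin{equation}\label{trap}
\Phi(v,y)=e^{-yv-v^2/2}G(y+v)+\frac12\int_0^ve^{-ys-s^2/2}\int_0^{y+s}\Phi(v-s,z)\,dz\,ds .
\end{equation}
The integral operator here is positive, with supremum norm at most $\frac12$. So for any bounded continuous function in place of $G$ there is a unique bounded solution, which depends linearly and monotonically on that function. For smooth functions, integration along $s\mapsto(v-s,y+s)$ shows that (\ref{trap}) is equivalent to
\begin{equation}\label{pde}
\partial_v\Phi=\partial_y\Phi-y\Phi+\frac12\int_0^y\Phi(v,z)\,dz,\qquad\Phi(0,y)=G(y).
\end{equation}

\medskip
{\sc Remark 3:} \emph{The shear $(x,u)\mapsto(x,u-v+x)$ turns our trapezia and dead zones into those of \cite[Section 4]{bcm}. The probability that all records of $Z(v,0)$ with $x\le v$ lean right is thus the probability $Q(v)$ that a half--Gilbert ray is longer than $v$, when the seed intensity is $1$ and both types are equally likely. By \cite[equations (1) and (2)]{bcm},
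\begin{equation}\label{Q}
Q(v)=\sum_{n\ge0}q_n\,e^{-v^2/2}\frac{(v^2/2)^n}{n!},
\end{equation}
where $q_0,q_1,\ldots=1,\frac12,\frac13,\frac{29}{120},\frac{11}{60},\ldots$ are the Cowan--Ma probabilities (their $h_n$). This is the case $G\equiv1$ of (\ref{trap}), for which Burridge and Cowan \cite{bc} found the moment generating function. Records in a triangle have also been studied, as maxima, in \cite{bai}.}

\head{The Laplace transform} We use the identities \cite[\S12.8]{dlmf}
\begin{equation}\label{D}
\big(e^{x^2/4}D_\nu(x)\big)'=\nu e^{x^2/4}D_{\nu-1}(x),\qquad
\big(e^{-x^2/4}D_\nu(x)\big)'=-e^{-x^2/4}D_{\nu+1}(x).
\end{equation}
The function $e^{x^2/4}D_{-1/2}(x)=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-xs-s^2/2}ds$ is positive and decreasing. By (\ref{D}), $e^{x^2/4}D_{1/2}(x)$ therefore increases from $-\infty$. Since $D_{1/2}(0)>0$, it has exactly one real zero $-\gamma$, with $\gamma>0$.

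Fix $t>0$ and put $\phi(y)=\int_0^\infty e^{-tv}\Phi(v,y)\,dv\le1/t$. Transforming (\ref{trap}) gives
\[
\phi(y)=e^{(t+y)^2/2}\int_y^\infty e^{-(t+z)^2/2}\Big[G(z)+\frac12\int_0^z\phi\Big]dz ,
\]
and so $G=(t+y)\phi-\phi'-\frac12\int_0^y\phi$. Let $\omega(y)=e^{-(t+y)^2/4}D_{1/2}(t+y)$. This has Gaussian decay and, by (\ref{D}), satisfies $\omega'+(t+y)\omega=\frac12\int_y^\infty\omega$. Integrating by parts,
\[
\int_0^\infty\omega G=\omega(0)\phi(0)+\int_0^\infty\phi\Big[\omega'+(t+y)\omega-\frac12\int_y^\infty\omega\Big]dy=\omega(0)\phi(0).
\]
This is (\ref{lap}). As a check, replacing $G$ by $1$ and letting $t\downarrow0$ gives $D_{-1/2}(0)/D_{1/2}(0)=\pi/\Gamma(\frac34)^2$, the mean ray length found in \cite{bcm}.

\head{The tail} Put $x=y-\gamma$ and $\psi(y)=e^{x^2/4}D_{-1/2}(x)$. The first identity in (\ref{D}) and $D_{1/2}(-\gamma)=0$ give $\frac12\int_0^y\psi=e^{x^2/4}D_{1/2}(x)$. The second identity then gives
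\[
\psi'-y\psi+\frac12\int_0^y\psi=-\gamma\psi .
\]
Thus $e^{-\gamma v}\psi(y)$ solves (\ref{pde}), and hence (\ref{trap}), with $\psi$ in place of $G$. Both $\psi$ and $G$ are positive and continuous on $[0,\infty)$, and both are asymptotic to positive multiples of $y^{-1/2}$. So $G/\psi$ lies between two positive constants. By monotonicity the same is true of $\Phi(v,y)/(e^{-\gamma v}\psi(y))$, and taking $y=0$ proves (\ref{tail}).

\head{A recurrence relation} The Neumann series of (\ref{trap}) makes sense for complex $v$ and $y$, with straight paths of integration. On $|v|+|y|\le\rho$ its $n$th term is at most $c_\rho^{\,n+1}|v|^n/n!$ in modulus, so $\Phi$ is entire. By (\ref{G}) and (\ref{pde}), the derivative $\partial_v^m\partial_y^n\Phi(0,0)$ vanishes when $m+n$ is odd. Otherwise it equals $(-\frac12)^{(m+n)/2}A_{m,n}$, where $A_{0,0}=A_{0,2}=1$ and
\begin{align*}
A_{0,2n}&=(2n+3)(2n+5)\cdots(4n-1)&&(n\ge2),\\
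A_{m+1,0}&=A_{m,1},\\
A_{m+1,n}&=A_{m,n+1}+(2n-1)A_{m,n-1}&&(n\ge1).
\end{align*}
Consequently
\begin{equation}\label{Sser}
S(v)=e^{-v^2/2}\sum_{j\ge0}A_{2j,0}\frac{(-v^2/2)^j}{(2j)!}=1-v^2+\tfrac7{12}v^4-\cdots .
\end{equation}

To integrate $S$, note that survival depends only on the seeds in the rectangle $0<x<2v$, $0<u<v$. Let $p_n$ be its probability given that there are $n$ of them. By scaling, $p_n$ does not depend on $v$. Also $p_n\le(\frac34)^n$, since the triangle which must be empty fills a quarter of the rectangle. Comparing $S(v)=\sum_n p_ne^{-2v^2}(2v^2)^n/n!$ with (\ref{Sser}), and then integrating, we find
\begin{equation}\label{Cser}
C=\sqrt{\frac\pi8}\,\sum_{n\ge0}\binom{2n}{n}\frac{p_n}{4^n},\qquad
p_n=\frac1{4^n}\sum_{j=0}^n\frac{(-1)^j\,3^{n-j}\,n!}{(n-j)!\,(2j)!}\,A_{2j,0}.
\end{equation}

\section{Kolmogorov's amplitude for needles and polygons}\label{amp}

\head{The polygon model} Fix $k\ge3$ and put $r=\cos(\pi/k)$. Each seed is the centre of a uniformly rotated regular $k$--gon, whose corners advance at unit speed and whose facets advance at normal speed $r$. We take the following Huygens form of van der Drift's rule as our definition. Describing moving polygons by the tracks of their corners is familiar from the theory of straight skeletons \cite{cv}.

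A corner $c$ is at position $c(s)$ at time $s$, until it stops at a time $T_c$. Crystal $i$ offers the point $z$ the arrival time
\[
\tau_i(z)=\min\{s+|z-c(s)|/r:\ c\text{ a corner of }i,\ 0\le s\le T_c\}.
\]
If no corner has stopped, $\{\tau_i\le t\}$ is exactly the polygon of circumradius $t$. A corner of $i$ stops at the first time $t$ for which $\tau_j(c(t))\le t$ for some $j\ne i$. The \emph{grain} of $i$ is the set where $\tau_i=\min_j\tau_j$.

Since $\tau_i(z)$ is at least the distance from $z$ to the seed, gaps longer than $2t$ split the system up to time $t$ into finite groups. In each group the stoppages are found in chronological order. For polygons, $n(h)$ denotes $\lambda$ times the probability that a typical grain contains a point of height $h$.

Almost surely each crystal has exactly one corner whose angle $\theta$ to the vertical satisfies $\cos\theta>r$. We call it the \emph{top corner}. Its angle is uniform on $(-\pi/k,\pi/k)$, so its slope has $f(0)=k/2\pi$, and $\beta=\lambda k/\pi$.

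\head{Two rules common to both models} A \emph{track} will mean a needle or the path of a top corner, and $H$ its final height. We claim that there are constants $K$ and $w_0>0$ such that:
\begin{itemize}
\item[(a)] a track goes no further than the first point at which it meets a track of smaller $|w|$;
\item[(b)] if a track with $|w|\le w_0$ ends at height $y$, then its end lies within distance $Kw^2y$ of a track of smaller $|w|$.
\end{itemize}
Needles obey these rules with $K=0$. For polygons, (a) holds because the more vertical corner arrives first.

To check (b), let a top corner of angle $\theta$ stop at time $t$. It is then within distance $r(t-s)$ of a point $c(s)$, where $s\le\min(t,T_c)$ and $c$ is a corner of another crystal. If $c$ has angle $\varphi$, comparing heights gives
\[
t\cos\theta\le s\cos\varphi+r(t-s).
\]
As $\cos\theta>r$, this forces $\cos\varphi\ge\cos\theta$. So $c$ is a top corner, and almost surely a more vertical one. Rearranging the inequality,
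\[
(t-s)(\cos\varphi-r)\le t(1-\cos\theta)\le\tfrac12w^2y .
\]
Choose $w_0$ so that $\cos\theta-r\ge\frac12(1-r)$ for $|w|\le w_0$. Then (b) holds with $K=1/(1-r)$.

\head{Convergence at a fixed slope} Rescale by
\[
X=x\sqrt{\beta/h},\qquad Y=y/h,\qquad W=w\sqrt{\beta h}.
\]
Lines take the form $X+WY$. The seeds have intensity $\lambda f(W/\sqrt{\beta h})/\beta$, which tends to $\frac12$ locally uniformly. For bounded $W$ and $Y$, the tolerance in (b) is $O(h^{-1/2})$ in the new coordinates.

Give the test track the rescaled slope $v>0$; negative slopes are treated by reflection. In the limit model, the seeds with $|W|<v$ leave a gap of length $4v+1$ in each of $(-L,0)$ and $(0,L)$, with probability close to $1$ when $L$ is large. On $(-L,L)\times(-v,v)$ the rescaled seeds can be coupled to coincide with those of the limit model, with probability tending to $1$. Between the two gaps we then have a fixed finite list of lines, including the test line. Up to height $2$, they stay at horizontal distance at least $1$ from all unlisted lines with $|W|<v$.

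Let $(Y_i)$ be any subsequential limit of the heights $(\min(H_i/h,2))$ of the listed tracks. By (a), if line $i$ meets a more vertical line $j$ at a height $Y<Y_j$, then $Y_i\le Y$. By (b), if $Y_i<2$, then line $i$ meets a more vertical listed line $j$ at height $Y_i$, and $Y_j\ge Y_i$. Equality is impossible here, since (b) applied to $j$ would then put a third line through the same point.

These two properties determine the $Y_i$ in order of increasing $|W_i|$, and the needles of the limit model satisfy them too. In that model the test needle almost surely does not end at height exactly $1$. Hence
\begin{equation}\label{point}
\Pr\{H>h\mid W=v\}\to S(|v|)\qquad(v\ne0).
\end{equation}

\head{A uniform bound} Call a block $m\le X\le m+1$, with $m\in\mathbb Z$, \emph{good} if it has exactly one seed with $|W|\le\frac1{12}$ and that seed lies in its middle third. For large $h$, the blocks are good independently, each with probability at least some fixed $p>0$.

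Up to height $1$, the line of that seed stays in its block and keeps a horizontal distance of at least $\frac16$ from all more vertical lines. By (b), its track passes height $1$ when $h$ is large. A track from the origin with slope $W$ crosses $\lfloor|W|\rfloor$ whole blocks on its way to height $1$, and by (a) none of them can be good. Therefore
\[
\Pr\{H>h\mid W\}\le(1-p)^{\lfloor|W|\rfloor}.
\]
Choose $\delta>0$ so that $f$ is bounded on $[-\delta,\delta]$. Slopes with $|w|>\delta$ contribute $O(e^{-c\sqrt h})$ to $\Pr\{H>h\}$, for some $c>0$. On the remaining range, (\ref{point}) and dominated convergence give
\[
\sqrt{h/\beta}\ \lambda\Pr\{H>h\}=\int\frac{\lambda f(W/\sqrt{\beta h})}{\beta}\Pr\{H>h\mid W\}\,dW\longrightarrow C .
\]
The integrand converges in $L^1$ to $\frac12S(|W|)$, which gives the limit law of the slopes. This proves (\ref{main}) and the statement following it, for needles and for top corners.

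\head{From corners to grains} If a top corner passes height $h$, then its grain contains a point of height $h$. For an approximate converse, fix $\varepsilon>0$ with $r(1+\varepsilon)<1$, and let $\eta>0$ be small. Let $E$ be the event that, for every real $x$, some good block lies entirely within distance $\eta(h+|x|)$ of $x$, in the original coordinates. Blocks have length $\sqrt{h/\beta}$, so a union bound gives $\Pr(E^c)=O(e^{-c\sqrt h})$.

Suppose that $E$ occurs and that $z=(x,h)$ lies in the grain of the origin, with arrival time $t$. Then $t\ge|z|$. The track of a good block passes height $h$ at time $h+O(1)$, so
\[
t\le h+O(1)+\eta(h+|x|)/r\le h+O(1)+2\eta t/r .
\]
For $\eta$ small and $h$ large, this implies $t\le(1+\varepsilon)h$.

Now $|z-c(s)|=r(t-s)$ for some corner $c$ of the origin's crystal and some $s\le T_c$. If $y$ is the height of $c(s)$, then $h\le y+r(t-s)$. Were $c$ not the top corner, we would have $y\le rs$ and so $h\le rt<h$. Thus $c$ is the top corner, and since $y\le s$,
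\[
H\ge y\ge\frac{h-rt}{1-r}\ge\Big(1-\frac{r\varepsilon}{1-r}\Big)h .
\]
Apply the result for top corners at this lower height, and let $\varepsilon\downarrow0$. The event that the grain reaches height $h$ then exceeds the event $\{H>h\}$ by a set of probability $o(h^{-1/2})$. So (\ref{main}) and the limit law of the slopes hold for grains as well.

\section{Seeds on a half--line}\label{half}

Return to needles, with $f$ continuous and positive at $0$, and delete all seeds with $x>0$. Let $J(t)$ be the expected number of needles which cross the vertical axis by time $t$. The simulations in \cite{knt} showed logarithmic growth, with a coefficient which the authors found close to $\frac13$. We prove that
\begin{equation}\label{J}
J(t)\sim\Big(\frac14\sum_{n\ge0}\frac{q_n}{2^n}\Big)\log t ,
\end{equation}
where the $q_n$ are the Cowan--Ma probabilities of (\ref{Q}). The first five terms already contribute $\frac{11}{32}>\frac13$. Numerically, the coefficient is about $0.346$.

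Let $P(x,v)$ be the probability that a needle of slope $v>0$, rooted at $-x$, reaches the axis. The proof of (\ref{rule}) applies unchanged. So this happens exactly when every record, at distance $d\in(0,x)$ from the root and with slope $w$, satisfies $d/x+w/v>1$. Equivalently, the triangle $d/x+|w|/v\le1$ is empty and all records lean right.

Let $v\to0$ with $m=\beta xv$ fixed. The points $(d/x,|w|/v)$ converge in total variation to a Poisson process of intensity $m$ on the unit square, with fair signs. Stretching this square to side $\sqrt m$ and using Remark 3, we see that $P(x,v)\to e^{-m/2}Q(\sqrt m)$. By (\ref{Q}),
\[
\int_0^\infty e^{-m/2}Q(\sqrt m)\,dm=\sum_{n\ge0}q_n2^{-n}.
\]

Choose $\delta$ so that $\frac12f(0)\le f\le2f(0)$ on $[-\delta,\delta]$. The empty triangle gives $P\le e^{-m/4}$ for $v\le\delta$, and $P\le e^{-cx}$ for $v>\delta$. The needle reaches the axis, if at all, at time $x\sqrt{1+v^2}/v$. Mecke's formula therefore gives
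\[
J(t)=\int_0^\delta\frac{\lambda f(v)}{\beta v}\int_0^{\beta tv^2/\sqrt{1+v^2}}P\Big(\frac m{\beta v},v\Big)\,dm\,dv+O(1).
\]
The inner integral is $O(\min(1,tv^2))$, and it tends to $\sum q_n2^{-n}$ as $v\to0$ and $tv^2\to\infty$. Also $\lambda f(v)/\beta\to\frac12$, and $\int_{t^{-1/2}}^\delta dv/v\sim\frac12\log t$. This proves (\ref{J}).

\section{Concluding comment}

The half--Gilbert model was made tractable by discarding half of the blocking rules. Needles growing from a line keep all of those rules, and a continuum of directions, yet the same dead zones solve them. Our argument relies on planarity, through the barriers, and says nothing about growth from a two--dimensional substrate. We have also found only the number of the surviving grains, and their orientations. The distribution of their widths remains open.

\section*{Appendix: Numerical value of the amplitude}

The recurrence of Section \ref{scal} gives
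\[
A_{0,0},A_{2,0},\ldots,A_{12,0}=1,\ 2,\ 20,\ 416,\ 13424,\ 589496,\ 32802944 .
\]
From (\ref{Cser}), the sequence $p_n$ begins $1,\frac12,\frac7{24},\frac{173}{960},\frac{1543}{13440}$, followed by $p_5=0.07457\ldots$ and $p_6=0.04910\ldots$. The terms with $n\le6$ contribute $0.9252\ldots$ to $C$. The remaining terms are non--negative, and $\binom{2n}n4^{-n}$ is decreasing, so their sum is at most
\[
\sqrt{\frac\pi8}\,\binom{14}{7}4^{-7}\sum_{n\ge7}(\tfrac34)^n<0.0702 .
\]
Hence $0.925<C<0.996$.

Extrapolating the series (\ref{Cser}) gives $C\approx0.937$. Euler summation of the termwise integral of (\ref{Sser}) gives the same three digits. This figure is a numerical estimate, as are the decimals quoted for $\gamma$ and for the coefficient in (\ref{J}). None of the proofs depends on them.

\begin{thebibliography}{99}

\bibitem{bai} Bai, Z.-D., Hwang, H.-K., Liang, W.-Q. and Tsai, T.-H. (2001). Limit theorems for the number of maxima in random samples from planar regions. \emph{Electron. J. Probab.} \textbf{6}, no. 3.

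\bibitem{bc} Burridge, J. and Cowan, R. (2013). The moment generating function for ray lengths in the half Gilbert model with rectangular cells. arXiv:1305.1289.

\bibitem{bcm} Burridge, J., Cowan, R. and Ma, I. (2013). Full and half Gilbert tessellations with rectangular cells. \emph{Adv. Appl. Prob.} \textbf{45}, 1--19. arXiv:1201.5780.

\bibitem{cv} Cheng, S.-W. and Vigneron, A. (2007). Motorcycle graphs and straight skeletons. \emph{Algorithmica} \textbf{47}, 159--182.

\bibitem{gil} Gilbert, E. N. (1967). Surface films of needle-shaped crystals. In \emph{Applications of Undergraduate Mathematics in Engineering}, ed. B. Noble, Macmillan, 329--346.

\bibitem{kol} Kolmogorov, A. N. (1949). On the ``geometric selection'' of crystals (in Russian). \emph{Dokl. Akad. Nauk SSSR} \textbf{65}, 681--684.

\bibitem{knt} Krapivsky, P. L., Nazarov, L. I. and Tamm, M. V. (2019). Geometrical selection in growing needles. \emph{J. Stat. Mech.}, 073206. arXiv:1902.01964.

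\bibitem{lp} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{dlmf} Olver, F. W. J., Lozier, D. W., Boisvert, R. F. and Clark, C. W., eds. (2010). \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press.

\bibitem{tkd} Thijssen, J. M., Knops, H. J. F. and Dammers, A. J. (1992). Dynamic scaling in polycrystalline growth. \emph{Phys. Rev. B} \textbf{45}, 8650.

\bibitem{vdd} van der Drift, A. (1967). Evolutionary selection, a principle governing growth orientation in vapour-deposited layers. \emph{Philips Res. Rep.} \textbf{22}, 267--288.

\bibitem{zuy} Zuyev, S. (1999). Stopping sets: Gamma-type results and hitting properties. \emph{Adv. Appl. Prob.} \textbf{31}, 355--366.

\end{thebibliography}

\end{document}
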